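\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand\dd{\,\mathrm{d}}
\newcommand\FF{{\cal F}}
\newcommand\cut[1]{\|#1\|_{\square}}

\begin{document}
\title{Ramsey multiplicity of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ramsey multiplicity constant $c_k(H)$ is the asymptotically smallest density of monochromatic copies of $H$ in a $k$-edge-coloring of a complete graph. For every $k$, we determine its exponential order for all connected non-bipartite graphs with bounded maximum degree and average degree $2+o(1)$. It is $(N+o(1))^{-|H|}$, where $N$ is a Ramsey-type number. If $H$ arises from a fixed connected graph with chromatic number at least four by attaching trees of bounded degree, then $c_k(H)=(1-o(1))N^{1-|H|}$. If the fixed graph is $K_\omega$ and $H$ is large, then $c_3(H)=(R(\omega,\omega)-1)^{1-|H|}$ exactly. Fox and Wigderson obtained this formula for cliques with pendant edges assuming an open conjecture on Ramsey numbers; our results are unconditional.
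\end{abstract}

\section{Introduction}

By Ramsey's Theorem and averaging, a positive fraction of the copies of a graph $H$ is monochromatic in any $k$-edge-coloring of a large complete graph. The limit of the smallest possible fraction is the \emph{Ramsey multiplicity constant} $c_k(H)$. Goodman~\cite{Goo} showed that $c_2(K_3)=1/4$, and the basic question has remained the same since: \emph{what is $c_k(H)$, and which colorings attain it?}

Most of the known answers concern the random coloring. Write $|H|$ and $\|H\|$ for the numbers of vertices and edges of $H$. The graph $H$ is \emph{$k$-common} if $c_k(H)=k^{1-\|H\|}$. Sidorenko~\cite{Sid} and Thomason~\cite{Tho} found graphs that are not $2$-common. Kr\'al', Noel, Norin, Volec and Wei~\cite{KNNVW} constructed non-bipartite $k$-common graphs for every $k$, and Kr\'al', Volec and Wei~\cite{KVW} constructed examples with any chromatic number. However, a fixed non-bipartite graph ceases to be $k$-common when $k$ is large. Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JST} showed this using $2^{k-1}$ cliques of one color joined by bipartite graphs of the other colors.

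Little is known when the random coloring is not optimal. Flag algebra computations give $c_3(K_3)=1/25$~\cite{CKP} and $c_4(K_3)=1/256$~\cite{KPS}. Dragani\'c and Sudakov~\cite{DS} proved that $c_k(H)\ge k^{-8k\Delta|H|}$ if $H$ has maximum degree $\Delta$. The closest work to ours is that of Fox and Wigderson~\cite{FW}. An edge is \emph{critical} if deleting it lowers the chromatic number $\chi$. They showed that $c_2(H)=(\chi(H)-1)^{1-|H|}$ if $H$ is obtained by adding many pendant edges to a graph with $\chi\ge4$ and a critical edge. For a large clique $K_\omega$ with many pendant edges, they derived $c_3(H)=(R(\omega,\omega)-1)^{1-|H|}$ from a conjecture on the growth of Ramsey numbers, which they consider out of reach. They also point to serious obstacles for four or more colors.

We show that one construction governs a wide class of graphs, for any number of colors. A \emph{$(k,H)$-template} is a $k$-edge-coloring of a complete graph such that
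\begin{itemize}
\item no color class admits a homomorphism from $H$, and
\item at every vertex, at least one of the $k$ colors is missing.
\end{itemize}
Let $N_k(H)$ be the largest number of vertices of a template. This is a variant of the local Ramsey numbers of Gy\'arf\'as, Lehel, Schelp and Tuza~\cite{GLST}. Blow up a largest template to equal parts, and color each part with a color missing at its vertex. If $H$ is connected, every monochromatic copy of $H$ lies inside a part, so
\begin{equation}\label{eq:upper}
c_k(H)\le N_k(H)^{1-|H|}.
\end{equation}
Our first theorem says that this bound has the right exponential order for all sufficiently sparse graphs. The \emph{cycle rank} of a connected graph $H$ is $\|H\|-|H|+1$.

\begin{theorem}\label{thm:order}
For all $k\ge2$, $\Delta$ and $\delta\in(0,1)$, there exists $\varepsilon>0$ such that every connected non-bipartite graph $H$ with maximum degree at most $\Delta$ and cycle rank at most $\varepsilon|H|$ satisfies
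\[c_k(H)\ge(1-\delta)^{|H|}N_k(H)^{1-|H|}.\]
\end{theorem}

The $k$-common graphs of~\cite{KNNVW} show that some sparsity assumption is needed. For two colors, we have $N_2(H)=\chi(H)-1$, so the exponential order depends on the chromatic number alone.

We can say more when the cycles of $H$ are confined to a fixed graph. Call $H$ a \emph{$\Delta$-extension} of a connected graph $G$ if $H$ has maximum degree at most $\Delta$ and arises from $G$ by attaching trees to its vertices. Note that $N_k(H)=N_k(G)$ if $G$ has an edge.

\begin{theorem}\label{thm:asymp}
Fix $k\ge2$, $\Delta$ and a connected graph $G$ with $\chi(G)\ge4$. The $\Delta$-extensions $H$ of $G$ satisfy $c_k(H)=(1-o(1))N_k(G)^{1-|H|}$ as $|H|\to\infty$.
\end{theorem}

The assumption on $\chi(G)$ is necessary: if $k=2$, $\chi(G)=3$ and $\|G\|>|G|$, then the random coloring beats \eqref{eq:upper} by a factor of at least two. In the following cases, the error term disappears.

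\begin{theorem}\label{thm:exact}
Fix $\Delta$ and a connected graph $G$ with $\chi(G)\ge4$. Every sufficiently large $\Delta$-extension $H$ of $G$ satisfies the following.
\begin{itemize}
\item[(a)] If $G$ has a critical edge, then $c_2(H)=(\chi(G)-1)^{1-|H|}$.
\item[(b)] If $G=K_\omega$, then $c_3(H)=(R(\omega,\omega)-1)^{1-|H|}$.
\end{itemize}
In both cases, every optimal coloring by graphons has a color that consists of $\chi(G)-1$, respectively $R(\omega,\omega)-1$, disjoint cliques of equal measure.
\end{theorem}

For example, $K_4$ with a long pendant path has $c_3(H)=17^{1-|H|}$. For cliques and arbitrary $k$, Theorem~\ref{thm:criterion} reduces equality in \eqref{eq:upper} to a finite check.

The proofs rest on the fact that the density of a sparse graph in a color is controlled by the largest eigenvalue of a component containing a homomorphic image of the graph. This idea resembles \L uczak's use of connected matchings~\cite{Luc}, and the underlying Markov chain bound is known for trees~\cite{CL}. A greedy procedure then extracts a template from any coloring in which all such eigenvalues are small. As in~\cite{FW}, we reach exact results by refining an approximate structure.

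\section{Preliminaries}

We use the language of graph limits and refer to~\cite{Lov} for background. A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. A \emph{copy} of $H$ is a map $u\mapsto x_u$ from $V(H)$ to $[0,1]$, and its \emph{weight} is $\prod_{uu'\in E(H)}W(x_u,x_{u'})$. The weight of a set of copies is the corresponding integral, and $t(H,W)$ is the weight of all copies. If $H$ has a root, then $t_W^H(x)$ is the weight of the copies with the root placed at $x$. A \emph{$k$-coloring} is a $k$-tuple of graphons with sum $1$, and $c_k(H)$ is the minimum of $\sum_it(H,W_i)$ over all $k$-colorings.

We write $|A|$ for the measure of $A$, $W_A$ for $W\cdot 1_{A\times A}$, and $\deg_W(x,A)$ for $\int_AW(x,y)\dd y$. A graphon acts as a compact operator on $L_2[0,1]$, and its norm $\lambda(W)$ is its largest eigenvalue. The \emph{cut norm} $\cut{W-W'}$ is the supremum of $|\int_{S\times T}(W-W')|$ over measurable $S$ and $T$. We need the following standard facts.

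\begin{itemize}
\item \emph{Counting}~\cite{Lov}. Convergence in the cut norm implies convergence in the operator norm, and convergence of rooted densities in $L_2$. It also implies convergence of densities of edge-colored graphs whose vertices are restricted to prescribed sets.
\item \emph{Compactness}~\cite{LS,ADW}. Every sequence of $k$-colorings has a subsequence that, after measure-preserving rearrangements, converges to a $k$-coloring in the cut norm in each color.
\item \emph{Regularity}~\cite{LS}. For every $\eta>0$ there is $M$ such that every graphon $W$ has a partition into $m\le M$ parts of equal measure in which all but $\eta m^2$ tiles are $\eta$-regular. Here a tile $V\times V'$ with average $p$ is \emph{$\eta$-regular} if $|\int(W(x,y)-p)h(x)h'(y)|\le\eta/m^2$ for all $h:V\to[0,1]$ and $h':V'\to[0,1]$.
\item \emph{Components}~\cite{Jan}. Every graphon $W$ has countably many disjoint \emph{components} $K$ such that $W$ vanishes almost everywhere outside the sets $K\times K$, and no $K$ splits into two non-null sets with $W$ vanishing between them. Consequently, if $g\ge0$ is non-zero and supported in $K$, then the supports of the functions $W^sg$, $s\ge0$, cover $K$. Moreover, $\lambda(W_K)$ has an eigenfunction positive on $K$.
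\item \emph{Blow-ups}. If $G$ has a homomorphism to $F$, then $t(G,W)\ge t(F,W)^{|G|^{|F|}}$. This follows by blowing up one vertex of $F$ at a time and using Jensen's Inequality.
\end{itemize}

We identify a step graphon with the weighted graph on its parts, which may have loops.

We next turn to templates. Let $R_k(\chi)$ be the $k$-color Ramsey number of $K_\chi$, and note that $N_k(H)<R_k(\chi(H))$. A template with $N_k(H)$ vertices is \emph{extremal}.

\begin{proposition}\label{prop:split}
Let $H$ be a connected graph with chromatic number $\chi\ge3$.
\begin{itemize}
\item[(a)] If the vertices of a template miss at least $j_1,\ldots,j_n\ge1$ colors, then $\sum_a(\chi-1)^{j_a-1}\le N_k(H)$. In particular, every vertex of an extremal template misses exactly one color.
\item[(b)] If $\chi\ge4$ and the color $i$ is not missing at a vertex $y$ of an extremal template, then the component of color $i$ containing $y$ is non-bipartite.
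\end{itemize}
\end{proposition}

\begin{proof}
For (a), replace a vertex missing $j$ colors with twins indexed by $[\chi-1]^{j-1}$. Join two twins by the $r$-th missing color if their indices first differ in position $r$. The new components are $(\chi-1)$-colorable, the old ones are only blown up, and the $j$-th color is still missing. So we obtain a template.

For (b), replace $y$ with two twins joined by color $i$. If the component was bipartite, it is now $3$-colorable, and we obtain a larger template.
\end{proof}

An extremal template is \emph{extendable} if a new vertex can be joined to each old vertex $y$, by a color not missing at $y$, so that still no color class admits a homomorphism from $H$. The new vertex may see all $k$ colors. The next proposition is close to results on local Ramsey numbers~\cite{GLST} and on the connectivity of extremal Ramsey graphs~\cite{BP}.

\begin{proposition}\label{prop:small}
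We have $N_2(H)=\chi(H)-1$ for every non-bipartite graph $H$, and $N_3(K_\omega)=R(\omega,\omega)-1$ for every $\omega\ge3$. In both cases, all vertices of an extremal template miss the same color, and no extremal template is extendable.
\end{proposition}

\begin{proof}
For two colors, every template is monochromatic and the claims follow. For three colors, it is enough to show that a template has at most $R(\omega,\omega)-2$ vertices if its vertex set splits into sets $A_1,A_2,A_3$ such that $A_i$ misses color $i$ and both $A=A_1\cup A_2$ and $B=A_3$ are non-empty.

Let $\omega_i(S)$ be the largest order of a clique of color $i$ in $S$. All edges between $A_i$ and $A_j$ have the third color. Hence
\[\omega_2(A_1)+\omega_2(B)<\omega\qquad\mbox{and}\qquad\omega_1(A_2)+\omega_1(B)<\omega.\]
Recolor the edges as follows. In $A$, color $3$ becomes red and the other two become blue. In $B$, the color with the smaller clique number becomes blue and the other red. All edges between $A$ and $B$ become blue. There is no red $K_\omega$. The blue clique numbers of $A$ and $B$ are $a=\max\{\omega_2(A_1),\omega_1(A_2)\}$ and $b=\min\{\omega_1(B),\omega_2(B)\}$, so $a+b<\omega$.

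Now pick $u\in A$ and $u'\in B$, recolor $uu'$ red, and add a vertex $z$. Join $z$ to $u$ and $u'$ in blue, to the rest of $A$ as $u$ is joined, and to the rest of $B$ as $u'$ is joined. A blue clique containing $z$ contains at most one of $u$ and $u'$, so it has at most $2+(a-1)+(b-1)<\omega$ vertices. A red clique containing $z$ turns into an old red clique when $z$ is replaced with $u$ or $u'$. The edge $uu'$ is in no red triangle. So the enlarged coloring has no monochromatic $K_\omega$.
\end{proof}

\section{Counting sparse graphs}

The goal of this section is Lemma~\ref{lm:embed}, which bounds the density of a sparse graph in terms of an eigenvalue. We begin with step graphons.

\begin{lemma}\label{lm:chain}
For all $\Delta$, $M$ and $d,\delta\in(0,1)$, there exists $c>0$ with the following property. Let $U$ be a step graphon with $m\le M$ equal parts whose non-zero values are at least $d$, and let $L$ be a non-bipartite component of $U$. Let $H$ be a connected graph with root $r$, maximum degree at most $\Delta$ and cycle rank $\ell$, and let $\psi_0:H\to L$ be a homomorphism. Then the copies of $H$ with $r$ in the part $\psi_0(r)$ have weight at least $c^{\ell+1}((1-\delta)\lambda(U_L))^{|H|}$.
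\end{lemma}

\begin{proof}
Let $B=(U_{ab}/m)_{a,b\in L}$, and let $f$ be a positive eigenvector of $B$ for $\lambda=\lambda(U_L)\le1$. Then $Q(a,b)=B_{ab}f_b/(\lambda f_a)$ is a transition matrix, with stationary distribution proportional to $f_a^2$. Adjacent $a$ and $b$ satisfy $f_a\ge(d/M)f_b$, so the positive entries of $Q$ are at least $(d/M)^2$. Since $L$ is connected and non-bipartite, any two of its vertices are joined by a walk of length exactly $2M$. Hence the chain mixes at a rate depending only on $M$ and $d$. The function
\[\xi(a)=\sum_bQ(a,b)\log(f_a/f_b)\]
is bounded by $\log(M/d)$ in absolute value and has stationary mean zero. So there is $s=s(M,d,\delta)$ such that $|Q^s\xi|\le\delta$ everywhere.

Root a spanning tree of $H$ at $r$. Let $S$ consist of $r$, the ends of the $\ell$ non-tree edges, and the lowest common ancestors of pairs of these vertices. Then $|S|\le4(\ell+1)$. For $u\in S\setminus\{r\}$, let $Z_u$ be the tree path to $u$ from its nearest proper ancestor in $S$. These paths are internally disjoint.

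We define a random homomorphism $\psi:H\to L$, moving away from the root. Set $\psi(r)=\psi_0(r)$. If $Z_u$ has length at most $2M$, use $\psi_0$ on it. Otherwise, let its last $2M$ steps follow a fixed walk from the current state to $\psi_0(u)$. Call the vertices mapped by these rules \emph{steered}; there are at most $8M(\ell+1)$ of them. Every other vertex $u$ is mapped by one step of the chain from the image of its parent $u^-$. Since $\psi=\psi_0$ on $S$, the non-tree edges are preserved.

Let $w(\psi)$ be the contribution of $\psi$ to $t(H,U)$, and let $p(\psi)$ be its probability. Then
\[\frac{w(\psi)}{p(\psi)}\ge d^{\ell}\left(\frac dM\right)^{8M(\ell+1)}\prod_{u\text{ not steered}}\lambda\,\frac{f_{\psi(u^-)}}{f_{\psi(u)}}.\]
By Jensen's Inequality, the weight to be estimated is at least $\exp\mathbb E\log(w/p)$. A vertex $u$ in the product contributes $\log\lambda+\mathbb E\,\xi(\psi(u^-))$ to the expectation. This is at least $\log\lambda-\delta$ unless one of the $s$ nearest ancestors of $u$ is steered. There are at most $8Ms\Delta^s(\ell+1)$ such exceptions, and each contributes at least $\log\lambda-\log(M/d)$. The lemma follows.
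\end{proof}

The next lemma, a form of the usual greedy embedding, transfers such bounds to all graphons.

\begin{lemma}\label{lm:reg}
For all $\Delta\ge1$ and $\alpha\in(0,1/2)$, there exists $M$ such that for every graphon $W$ there is a step graphon $U$ with the following properties. It has at most $M$ equal parts, its non-zero values are at least $\alpha$, and $\cut{W-U}\le2\alpha$. If $H$ is a rooted graph with maximum degree at most $\Delta$, $V$ is a part, and $A\subseteq V$ satisfies $|A|\ge\alpha|V|$, then
\[\int_At_W^H\ge\alpha(1-\alpha)^{|H|+\|H\|}\int_Vt_U^H.\]
\end{lemma}

\begin{proof}
Set $\sigma=\alpha(\alpha/2)^\Delta$ and $\eta=\alpha^3\sigma^2/\Delta$, and apply regularity to get $m$ parts. Let $U$ be the average of $W$ on each $\eta$-regular tile with average at least $\alpha$, and zero elsewhere. Then $\cut{W-U}\le2\eta+\alpha\le2\alpha$.

Fix a homomorphism $\psi$ from $H$ to $U$ sending the root to $V$. Place the vertices one at a time, starting with the root in $A$ and putting every other vertex $u$ in $\psi(u)$. For an unplaced vertex $u$, let $h_u(y)$ be the indicator of its allowed set multiplied by $W(x_{u'},y)$ for each placed neighbor $u'$. Accept a point $x$ for $u$ only if
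\[\int W(x,y)h_{u'}(y)\dd y\ge(1-\alpha)U_{\psi(u)\psi(u')}\int h_{u'}\]
for every unplaced neighbor $u'$. This keeps all integrals $\int h_{u'}$ at least $\sigma/m$. By regularity, each $u'$ rejects a set of measure at most $\eta/(\alpha^2\sigma m)$. So the rejected points have measure at most $\alpha\sigma/m\le\alpha\int h_u$. Compared with the contribution of $\psi$ to $t(H,U)$, we thus lose a factor of $1-\alpha$ for each vertex and each edge, and a factor of $\alpha$ for the root. Summing over $\psi$ completes the proof.
\end{proof}

\begin{lemma}\label{lm:embed}
Let $K$ be a component of a graphon $W$, and let $F$ be a connected non-bipartite graph with $t(F,W_K)>0$. For all $0<\mu<\lambda(W_K)$, $\Delta$ and $\eta>0$, there exists $c>0$ such that every graphon $W'$ sufficiently close to $W$ in the cut norm satisfies the following.
\begin{itemize}
\item[(a)] If $H$ is connected, has maximum degree at most $\Delta$ and cycle rank $\ell$, and has a homomorphism to $F$, then $t(H,W')\ge c^{\ell+1}\mu^{|H|}$.
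\item[(b)] If $T$ is a rooted tree with maximum degree at most $\Delta$, then $t_{W'}^T(y)\ge c\mu^{|T|}$ for all $y\in K$ outside a set of measure at most $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\eta<|K|$. Fix $\mu'$ with $\mu<\mu'<\lambda(W_K)$. Call a component $L$ of a step graphon $U$ \emph{good} if $F$ has a homomorphism to $L$ and $\lambda(U_L)>\mu'$. We claim that if $U$ is close enough to $W$, then its good components cover all of $K$ except for measure $\eta/2$.

Otherwise, there are step graphons $U_n\to W$ whose uncovered sets $A_n\subseteq K$ have measure at least $\eta/2$. We may assume that $1_{A_n}$ converges weakly to a function $h\ge0$, which is non-zero and supported in $K$. Root $F$ arbitrarily. Since $K$ is a component, the function $g=h\cdot W^st_W^F$ is non-zero for some $s$. It has a positive inner product with the top eigenfunction of $W_K$, so $\langle g,W^{2m}g\rangle>\mu'^{\,2m}$ for some $m$. The functions $g_n=1_{A_n}\cdot U_n^st_{U_n}^F$ converge weakly to $g$ and $W$ is compact, so $\langle g_n,U_n^{2m}g_n\rangle>\mu'^{\,2m}$ for large $n$. However, $\|g_n\|_2\le1$ and $g_n$ is supported on components with $\lambda\le\mu'$. This contradiction proves the claim.

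Choose $\delta$ and $\alpha\le\eta/2$ so small that $(1-\alpha)^2(1-\delta)\mu'\ge\mu$ and the claim applies whenever $\cut{U-W}\le3\alpha$. Given $W'$ with $\cut{W'-W}\le\alpha$, take $U$ from Lemma~\ref{lm:reg} applied to $W'$. Lemmas~\ref{lm:chain} and~\ref{lm:reg} give a constant $c>0$ such that $\int_At_{W'}^H\ge c^{\ell+1}\mu^{|H|}$ whenever $H$ has a homomorphism to a good component sending the root to a part $V$, and $A\subseteq V$ satisfies $|A|\ge\alpha|V|$. This yields (a).

If (b) failed, the exceptional set would occupy at least an $\eta/2$ fraction of some part $V$ of a good component. The tree $T$ has a homomorphism to this component sending the root to $V$, and the bound just obtained gives a contradiction.
\end{proof}

\section{The exponential order}

In this section, we prove Theorem~\ref{thm:order}. For a connected non-bipartite graph $H$, let $\FF(H)$ be the set of connected graphs that have minimum degree at least two, have at most $R_k(\chi(H))$ vertices, and admit a homomorphism from $H$. Since leaves can be folded, a graph with at most $R_k(\chi(H))$ vertices admits a homomorphism from $H$ if and only if it contains a member of $\FF(H)$.

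Given a $k$-coloring and a partition of $[0,1]$, a random \emph{transversal} consists of independent uniform points $y_P$, one from each part $P$. Each pair $y_Py_{P'}$ independently receives color $i$ with probability $W_i(y_P,y_{P'})$.

\begin{lemma}\label{lm:template}
Let $H$ be connected and non-bipartite, let $N=N_k(H)$, and let $W_1,\ldots,W_k$ be a $k$-coloring. Suppose that $\lambda((W_i)_K)\le\mu$ for every $i$ and every component $K$ of $W_i$ in which a member of $\FF(H)$ has positive density. Then $\mu\ge1/N$.

If $\mu=1/N$ and $\chi(H)\ge4$, then $[0,1]$ has a partition into $N$ parts of equal measure with the following properties. Each part $P$ has a color $i(P)$ such that $W_{i(P)}$ is $1$ on $P\times P$ and $0$ between $P$ and its complement, almost everywhere. Moreover, a transversal is almost surely an extremal template.
\end{lemma}

\begin{proof}
Let $X_i$ be the union of the components of $W_i$ from the statement, and let $j(x)$ be the number of sets $X_i$ containing $x$. Set $A=\sum_i(W_i)_{X_i}$, and let $\Gamma$ be the indicator of $\{A=1\}$. For almost every pair with $\Gamma(x,y)=0$, there is a color $i$ with $W_i(x,y)>0$ and $x,y\notin X_i$. Call such a color \emph{free} for the pair.

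Every member of $\FF(H)$ has density zero in $W_i$ outside $X_i$. So for almost every tuple of at most $R_k(\chi(H))$ points, no choice of free colors produces a color class admitting a homomorphism from $H$. By Ramsey's Theorem, it follows that $j(x)\ge1$ almost everywhere. Hence almost every such tuple on which $\Gamma$ vanishes gives a template in which $x$ misses at least $j(x)$ colors.

The eigenvalue bound implies that every measurable set $Y$ satisfies
\begin{equation}\label{eq:avg}
\int_Y\deg_\Gamma(x,Y)\dd x\le\int_{Y\times Y}A\le\mu\sum_i|Y\cap X_i|=\mu\int_Yj(x)\dd x.
\end{equation}
Call $x\in Y$ \emph{eligible} if $\deg_\Gamma(x,Y)\le\mu j(x)$. If $|Y|>0$, then the eligible points have positive measure. Start with $Y_1=[0,1]$. While $|Y_a|>0$, choose $x_a$ uniformly among the eligible points of $Y_a$, and set $Y_{a+1}=\{y\in Y_a:\Gamma(x_a,y)=0\}$. The joint law of the chosen points is absolutely continuous, so they almost surely form a template. Hence the process stops after at most $N$ rounds, and Proposition~\ref{prop:split} gives
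\begin{equation}\label{eq:greedy}
1=\sum_a\deg_\Gamma(x_a,Y_a)\le\mu\sum_aj(x_a)\le\mu\sum_a(\chi(H)-1)^{j(x_a)-1}\le\mu N.
\end{equation}

Suppose that $\mu=1/N$ and $\chi(H)\ge4$. Then \eqref{eq:greedy} is almost surely an equality. So in every round, almost every eligible point satisfies $j(x)=1$ and $\deg_\Gamma(x,Y_a)=1/N$. By \eqref{eq:avg}, almost every point of $Y_a$ is then eligible. The first round shows that $j=1$, all $\Gamma$-degrees are $1/N$, and $A=\Gamma$, almost everywhere. The later rounds show that $\Gamma$ vanishes between $Y_a$ and its complement.

Therefore, in a typical run, each set $P=Y_a\setminus Y_{a+1}$ has measure $1/N$, and $\Gamma$ is $1$ inside $P$ and $0$ between $P$ and its complement. Since $j=1$, the set $P$ lies in a single set $X_{i(P)}$. Since $A=\Gamma$, the graphon $W_{i(P)}$ has the stated form, and all colors used between distinct parts are free.
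\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Suppose that the theorem fails for some $k$, $\Delta$ and $\delta$. Then there are counterexamples $H_n$ with cycle rank $o(|H_n|)$. Since the cycle rank is positive, $|H_n|\to\infty$. We have $\chi(H_n)\le\Delta+1$, so we may assume that $\FF(H_n)$ and $N=N_k(H_n)$ do not depend on $n$. We may also assume that optimal colorings for $H_n$ converge to a $k$-coloring. By Lemma~\ref{lm:embed}(a), this limit satisfies the assumption of Lemma~\ref{lm:template} with $\mu=(1-\delta)/N$, which is impossible.
\end{proof}

\section{Graphs with attached trees}

This section contains the proofs of Theorems~\ref{thm:asymp} and~\ref{thm:exact}. We start with a count in an almost complete graphon. Missing edges cause a loss, and outside points with many neighbors cause a gain.

\begin{lemma}\label{lm:block}
Let $H$ be a graph with maximum degree at most $\Delta$, and let $I$ be an independent set of $H$. Let $W$ be a graphon, and let $B$ and $E$ be disjoint sets with $|E|\le|B|=b$. Set $m(x)=b-\deg_W(x,B)$ and $w=\int_Bm$. Suppose that $m(x)\le b/(20\Delta)$ on $B$ and $\deg_W(x,B)\ge b/4$ on $E$. Then the copies of $H$ that map $I$ to $B\cup E$ and all other vertices to $B$ have weight at least
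\[b^{|H|}\exp\left(\frac{|I||E|}{2\cdot5^\Delta b}-\frac{4\Delta|H|w}{b^2}\right).\]
\end{lemma}

\begin{proof}
Order the vertices so that $I$ comes last. Let $h_u(y)$ be the product of $W(x_{u'},y)$ over the earlier neighbors $u'$ of $u$. Set $n_u=\int_Bh_u$ and $n'_u=\int_Eh_u$. For each $u\notin I$ in turn, choose $x_u\in B$ at random with density $h_u/n_u$. The weight to be estimated is the expectation of $\prod_{u\notin I}n_u\prod_{u\in I}(n_u+n'_u)$, so by Jensen's Inequality it suffices to bound the expected logarithm.

We have $b\ge n_u\ge b-\sum_{u'}m(x_{u'})\ge19b/20$. Hence each $x_{u'}$ has density at most $2/b$, and $\mathbb E\log(n_u/b)\ge-4\Delta w/b^2$. For $u\in I$, we also have $\log(n_u+n'_u)\ge\log n_u+n'_u/(2b)$. For $x\in E$, the conditional expectation of $W(x,x_{u'})$ given the earlier choices is at least $1/4-1/20=1/5$. Therefore $\mathbb E\,n'_u\ge5^{-\Delta}|E|$.
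\end{proof}

We now fix the setting for the rest of the section. Let $k$, $\Delta$ and $G$ be as in Theorem~\ref{thm:asymp}, and write $N=N_k(G)$ and $\FF=\FF(G)$. Consider a sequence of $\Delta$-extensions $H$ of $G$ with $v=|H|\to\infty$, and an optimal coloring $W_1,\ldots,W_k$ for each of them. It is enough to prove our claims along a subsequence of every such sequence. So we assume that the colorings converge to $U_1,\ldots,U_k$. Asymptotic notation refers to this sequence and is uniform over points of $[0,1]$.

By \eqref{eq:upper} and Lemma~\ref{lm:embed}(a), the limit satisfies the assumption of Lemma~\ref{lm:template} with $\mu=1/N$. This gives parts $P$ and colors $i(P)$. Since $U_{i(P)}$ is $1$ on $P\times P$ and $0$ on the rest of $P\times[0,1]$, the graphon $W_{i(P)}$ converges to it in $L_1$ on $P\times[0,1]$. Let $Y_i$ be the union of the parts with $i(P)\ne i$.

\begin{lemma}\label{lm:passive}
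Up to a null set, $Y_i$ is a union of finitely many components $K$ of $U_i$. Each of them has positive density of an odd cycle and satisfies $\lambda((U_i)_K)>1/N$.
\end{lemma}

\begin{proof}
The graphon $U_i$ vanishes between $Y_i$ and its complement. For $y\in Y_i$, the number $N\deg_{U_i}(y,Y_i)$ is the expected degree of $y$ in color $i$ in a transversal containing $y$. By Proposition~\ref{prop:split}(b), for almost every $y$, the component of color $i$ containing $y$ in this transversal is almost surely non-bipartite. So all degrees in $Y_i$ are at least $1/N$, there are at most $N$ components $K$, and each has positive density of an odd cycle. The vertices of such cycles have degree at least two in the transversal. Hence the average degree of $K$ exceeds $1/N$.
\end{proof}

Fix $\rho>1$ such that all these eigenvalues exceed $\rho/N$. The \emph{branches} of $H$ are the at most $\Delta|G|$ components of $H-V(G)$, each rooted at its vertex adjacent to $G$. Apply Lemma~\ref{lm:embed}(b) with $\eta\to0$ slowly, and, for the parts $P$, with $\mu\to1/N$ slowly. We obtain sets $C_i\subseteq Y_i$ and $C_P\subseteq P$, each omitting measure $o(1)$, such that every branch $T$ satisfies
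\[t_{W_i}^T\ge e^{-o(v)}(\rho/N)^{|T|}\mbox{ on }C_i\qquad\mbox{and}\qquad t_{W_{i(P)}}^T\ge e^{-o(v)}N^{-|T|}\mbox{ on }C_P.\]

Let $\kappa>0$ be sufficiently small in terms of $k$, $\Delta$ and $N$. A point $x$ is \emph{$i$-linked} if $\deg_{W_i}(x,C_i)\ge\kappa$. All points of $Y_i$ except for measure $o(1)$ are $i$-linked. A copy of a graph in color $i$ is \emph{linked} if all its vertices are $i$-linked. The choice of $C_i$ gives the following.
\begin{itemize}
\item[($*$)] The extensions of a linked copy of $G$ to a copy of $H$ in the same color multiply its weight by at least $e^{-o(v)}(\rho/N)^v$.
\end{itemize}
Let $\tau$ be the total weight of linked copies of members of $\FF$. By ($*$), the blow-up inequality and \eqref{eq:upper}, we have $\tau\le e^{-\Omega(v)}$.

From now on, transversals are colored according to $W_1,\ldots,W_k$. When further points are given, their edges to the transversal are colored in the same way. A transversal is \emph{typical} if it is a template in which each $y_P$ misses $i(P)$ and is $i$-linked for all $i\ne i(P)$. This has probability $1-o(1)$. An edge $xy_P$ is \emph{useful} if it has a color $i\ne i(P)$ and $x$ is $i$-linked. The probability that $xy_P$ neither has color $i(P)$ nor is useful is at most $Nk\kappa+o(1)$.

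We say that $x$ is \emph{attached} to $P$ if $\deg_{W_{i(P)}}(x,P)\ge1/N-3k\kappa$. Let ${\cal E}(x)$ be the event that the transversal is typical and, together with $x$, contains a linked member of $\FF$. Set $\kappa'=\kappa^N/4$. The point $x$ is \emph{bad} if
\begin{itemize}
\item[(B1)] ${\cal E}(x)$ has probability at least $\kappa'$, or
\item[(B2)] $x$ is attached to a part $P$ and is $i(P)$-linked.
\end{itemize}
A point is \emph{stray} if it is not bad and is attached to no part. Let $\beta$ and $\gamma$ be the measures of the bad points and of the stray points.

\begin{lemma}\label{lm:stray}
We have $\beta,\gamma\le e^{-\Omega(v)}$. If no extremal template is extendable, then $\gamma=0$.
\end{lemma}

\begin{proof}
The member of $\FF$ in the event ${\cal E}(x)$ must contain $x$. So the points satisfying (B1) have measure $O(\tau)$.

Let $x$ satisfy (B2), and let $u^*$ be a vertex of $G$ whose branches contain the most vertices. Map $u^*$ to $x$ and its branches towards $C_{i(P)}$. Map the rest of $G$ to $P$ and the other branches towards $C_P$. Since $W_{i(P)}$ is $1-o(1)$ on average over $P\times P$, these copies have weight at least
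\begin{equation}\label{eq:B2}
e^{-o(v)}\rho^{v/|G|}N^{-v}.
\end{equation}
By \eqref{eq:upper}, such points $x$ have measure $e^{-\Omega(v)}$.

If $x$ is stray, then the edges $xy_P$ are useful independently, each with probability at least $\kappa$. So with positive probability, all of them are useful, the transversal is typical, and ${\cal E}(x)$ fails. In this outcome, any monochromatic member of $\FF$ would be linked, so there is none. Hence the transversal is an extendable template. Moreover, $x$ sees all colors, since otherwise we would have a template with $N+1$ vertices. So $x$ is $i$-linked for every $i$. By Ramsey's Theorem and averaging, the monochromatic copies of $K_{\chi(G)}$ on stray points have weight $\Omega(\gamma^{\chi(G)})$. They are all linked, so $\gamma^{\chi(G)}=O(\tau)$.
\end{proof}

Assign each point that is neither bad nor stray to one part $P$ to which it is attached, and let $B_P$ be the set of points assigned to $P$. Let $E_P$ be the set of points $x$ assigned to other parts such that $\deg_{W_{i(P)}}(x,P)\ge1/(3N)$. The convergence in $L_1$ implies that $|B_P\triangle P|=o(1)$ and $|E_P|=o(1)$. An assigned point is \emph{clean} if it belongs to none of the sets $E_P$.

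\begin{lemma}\label{lm:wrong}
Let $x,x'\in B_P$ be clean, and give $xx'$ a color $i\ne i(P)$. With probability at least $\kappa'$, the points $x$, $x'$ and $y_{P'}$, $P'\ne P$, span a monochromatic member of $\FF$, and every such member is linked and contains both $x$ and $x'$.
\end{lemma}

\begin{proof}
For each $P'\ne P$, the edges $xy_{P'}$ and $x'y_{P'}$ are both useful with probability at least $1/3-2Nk\kappa-o(1)\ge1/4$. So with probability at least $4^{-N}-2\kappa'-o(1)\ge\kappa'$, all these edges are useful, the transversal is typical, and both ${\cal E}(x)$ and ${\cal E}(x')$ fail.

In this outcome, $x$ and $x'$ miss the color $i(P)$ because they do not satisfy (B2), and each $y_{P'}$ misses $i(P')$. There are $N+1$ points, so they span a monochromatic member of $\FF$. Any such member has minimum degree at least two. So each of its vertices is incident with an edge other than $xx'$, and the member is linked. It contains both $x$ and $x'$ because ${\cal E}(x)$ and ${\cal E}(x')$ fail.
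\end{proof}

Let $w$ be the sum, over all $P$ and all $i\ne i(P)$, of the integral of $W_i$ over the pairs of clean points of $B_P$. Lemma~\ref{lm:wrong} gives $w=O(\tau)\le e^{-\Omega(v)}$.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Since $H-V(G)$ is a forest, it has an independent set $I$ with $|I|\ge v/3$. The \emph{main copies} are the copies of $H$ in color $i(P)$ that map $I$ to $B_P\cup E_P$ and all other vertices to $B_P$, for some $P$. Every $x\in B_P$ satisfies
\[|B_P|-\deg_{W_{i(P)}}(x,B_P)\le4k\kappa.\]
Let $w_P$ be the integral of the left side over $B_P$, and note that $w_P=o(1)$. By Lemma~\ref{lm:block}, the main copies have weight at least $\sum_Pz_P^v$, where
\[z_P=|B_P|\left(1+c_0|E_P|-C_0w_P\right),\qquad c_0=5^{-\Delta}/6,\qquad C_0=16\Delta N^2.\]

Set $\sigma=\sum_P|E_P|$. The assigned points that are not clean have measure at most $\sigma$, so $\sum_Pw_P\le w+8k\kappa\sigma$. Since $\kappa$ is small, we obtain
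\[\sum_Pz_P\ge1-\beta-\gamma+\frac{c_0\sigma}{2N}-C_0(w+8k\kappa\sigma)\ge1-\beta-\gamma+\frac{c_0\sigma}{4N}-C_0w.\]
By convexity and Bernoulli's Inequality, the main copies have weight at least
\begin{equation}\label{eq:main}
N^{1-v}\left(1+v\left(\frac{c_0\sigma}{4N}-\beta-\gamma-C_0w\right)\right).
\end{equation}
The quantities $\beta$, $\gamma$ and $w$ are exponentially small in $v$, so the theorem follows.
\end{proof}

For exact results, we show that the losses in \eqref{eq:main} are outweighed by other copies.

\begin{lemma}\label{lm:exact}
Suppose that no extremal template is extendable. Suppose also that $G$ is complete, or that $k=2$ and $G$ has a critical edge. If $v$ is large, then $c_k(H)=N^{1-v}$, each $B_P$ has measure $1/N$, and $W_{i(P)}$ is $1$ inside $B_P$ and $0$ between $B_P$ and its complement, almost everywhere.
\end{lemma}

\begin{proof}
Set $q=\rho^{1/(2|G|)}>1$. We claim that $G$ has an edge $u_1u_2$ with the following two properties.
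\begin{itemize}
\item If $x$ is bad, then the monochromatic copies of $H$ with $u_1$ at $x$ have weight at least $(q/N)^v$.
\item If $x,x'\in B_P$ are clean and $i\ne i(P)$, then the copies of color $i$ with $u_1$ at $x$ and $u_2$ at $x'$ have weight at least $W_i(x,x')(q/N)^v$.
\end{itemize}

If $G$ is complete, take $u_1=u^*$. Points satisfying (B2) are covered by \eqref{eq:B2}. Every member of $\FF$ contains $G$. So the event ${\cal E}(x)$ gives a linked copy of $G$ containing $x$, and Lemma~\ref{lm:wrong} gives one containing $xx'$. The claim now follows from ($*$) and the symmetry of $G$.

If $k=2$, let $u_1u_2$ be a critical edge. By Proposition~\ref{prop:small}, we have $N=\chi(G)-1$ and may assume that $i(P)=2$ for every $P$. Then $U_1=1$ between distinct parts and no point is $2$-linked. Fix a proper $N$-coloring of $G-u_1u_2$; it gives $u_1$ and $u_2$ the same color. A bad point $x$ satisfies (B1), so it is $1$-linked and has degree at least $\kappa'/N$ in color $1$ to every part. Mapping the color classes of $G-u_1$ to the parts gives linked copies of $G$ of weight $\Omega(1)$. Clean points $x,x'\in B_P$ are $1$-linked and satisfy $\int_{P'}W_1(x,y)W_1(x',y)\dd y\ge1/(3N)$ for all $P'\ne P$. Map the other vertices in the class of $u_1$ and $u_2$ to $P$, and the other classes to the other parts. This gives linked copies of weight $\Omega(W_1(x,x'))$. The claim again follows from ($*$).

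The position of $u_1$ and the color show that the two kinds of copies in the claim differ from each other and from the main copies. Lemma~\ref{lm:stray} gives $\gamma=0$, so \eqref{eq:main} yields
\[\frac{c_k(H)}{N^{1-v}}\ge1+\frac{vc_0\sigma}{4N}+\left(\frac{q^v}N-C_0v\right)(\beta+w).\]
For large $v$, comparison with \eqref{eq:upper} gives $c_k(H)=N^{1-v}$ and $\sigma=\beta=w=0$. Thus the sets $B_P$ are monochromatic cliques partitioning $[0,1]$. They contribute $\sum_P|B_P|^v$, so they have equal measure and there are no other monochromatic copies. Since $H$ has a leaf, the color $i(P)$ cannot appear between $B_P$ and its complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Proposition~\ref{prop:small}, Lemma~\ref{lm:exact} applies in both cases and $N$ has the stated value. A transversal of the limit coloring is an extremal template in which $y_P$ misses $i(P)$, so all the colors $i(P)$ are equal.
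\end{proof}

\begin{theorem}\label{thm:criterion}
Fix $k\ge2$, $\omega\ge4$ and $\Delta$. A sufficiently large $\Delta$-extension $H$ of $K_\omega$ satisfies $c_k(H)=N_k(K_\omega)^{1-|H|}$ if and only if no extremal $(k,K_\omega)$-template is extendable.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lm:exact}. Suppose that an extremal template is extendable. Blow up its $N$ vertices to parts of measure $(1-s)/N$, each colored with its missing color. Blow up the new vertex to a part $Z$ of measure $s$, colored arbitrarily. A monochromatic copy of $H$ either lies in one of the old parts or has at least two vertices of its clique in $Z$. So the total weight is at most $(1-s)^{|H|}N^{1-|H|}+O(s^2)$, which is less than $N^{1-|H|}$ for small $s>0$.
\end{proof}

\section{Open problems}

For $k\ge4$, our answers involve a number that we cannot express in terms of the usual Ramsey numbers. The definition gives $R_{k-1}(\omega)-1\le N_k(K_\omega)\le R_k(\omega)-1$, and the lower bound is tight for $k\le3$.

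\begin{problem}
Is $N_k(K_\omega)=R_{k-1}(\omega)-1$ for all $k$ and $\omega$? Can an extremal $(k,K_\omega)$-template be extendable?
\end{problem}

The bound on the maximum degree is used in Lemma~\ref{lm:chain}, where it ensures that most vertices of $H$ are far from the steered ones. This fails for cliques with many pendant edges. Our theorems therefore do not cover the graphs studied in~\cite{FW}, and the three-color result for those graphs remains conditional.

\begin{problem}
Do Theorems~\ref{thm:asymp} and~\ref{thm:exact} hold for arbitrary attached trees?
\end{problem}

\end{document}
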